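\documentclass[12pt,a4paper]{article}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{natbib}
\usepackage{hyperref}

\newcommand{\one}{\mathbf 1}
\newcommand{\Rea}{\mathbb R}
\newcommand{\W}{\mathbf W}
\newcommand{\CC}{\mathbf C}
\newcommand{\im}{\mathrm i}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\begin{document}
\bibpunct{(}{)}{;}{a}{,}{,}

\title{Exact inference from finite equilibrium data:\\ a characterization and the sharp rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We characterize the sets of income distributions for which, in every exchange economy, finitely many observations of endowments and equilibrium prices reveal the same comparisons as an individual's own demand. No identification assumption on preferences is needed. Two distributions suffice for one individual, and $H$ are necessary and generically sufficient for all $H$ individuals. When incomes vary in a box and budget shares are Lipschitz, data of mesh $\delta$ reveal every preference with a margin of order $\sqrt\delta$, and this order is optimal. When prices are bounded, inference remains possible if Engel curves are not planar.
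\end{abstract}

Which restrictions on preferences are needed before finitely many market equilibria reveal how an individual ranks two bundles? How much must the distribution of income vary? And how fine must the data be?

The method of revealed preference goes back to \citet{samuelson} and \citet{houthakker}, and, for finite data, to \citet{afriat} and \citet{varian}. \citet{mc77} showed that demand determines Lipschitzian preferences, though not all continuous ones. \citet{mc78} and \citet{cel} studied the convergence of preferences that fit growing data sets. For individual demand with a known Lipschitz constant, \citet{bv} and \citet{gmt} bound the number of observations needed to learn it.

When only equilibria are observed, \citet{bm} found the testable restrictions. \citet{balasko} recovered individual demands from the whole equilibrium manifold by letting all incomes but one vanish, and \citet{cr} worked with parts of the manifold. \citet{cekp} and \citet{matzkin} obtained identification from restricted incomes under conditions on preferences. These identification results use a continuum of observations.

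The closest work is \citet{kmp}, henceforth KMP.\footnote{We refer throughout to the arXiv version. A revision dated August 2022 has also been circulated.} They let prices become dense in the positive orthant and incomes become dense in a box. Their main result, Theorem 3, says that each strict preference of each individual is then revealed after finitely many observations. It assumes that all preferences are Lipschitzian and, in their Assumption 1, that distinct profiles of preferences have distinct aggregate demands. It gives no bound on the data required.

Our main result, Theorem \ref{thm:main}, removes Assumption 1 and replaces the box by an arbitrary set $\W$ of income profiles. In every economy, equilibrium data eventually reveal the same comparisons as the demand of individual $h$ if and only if, for every real $\tau$, the $h$th unit vector lies in the complex span of
\[
\big\{\big((w^1)^{1+\im\tau},\ldots,(w^H)^{1+\im\tau}\big): w\in\W\big\}.
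\]
Every box satisfies this condition, and so does almost every set of $H$ profiles. No Lipschitz condition enters. To conclude that \emph{all} strict preferences of $h$ are revealed, it is enough that $h$ alone has a locally Lipschitz utility function. By Mas-Colell's example, some such condition is needed even when the individual's demand is observed.

Two further results complete the picture for a box of incomes. Theorem \ref{thm:rate} shows that, with Lipschitz budget shares, a mesh of $\delta$ resolves margins of order $\sqrt\delta$. Direct observation of the individual would not improve this order. Theorem \ref{thm:local} treats prices confined to an arbitrarily small open set, where a condition on preferences does become necessary.

Section 1 fixes the setting and constructs the preferences that serve as our counterexamples. Section 2 concerns a single individual. Section 3 contains the results on equilibrium.

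\section{Preliminaries}

There are $L\ge2$ commodities. We write $\one$ for the vector of ones and $\one_l$ for the $l$th unit vector. Logarithms and exponentials of vectors are taken coordinatewise.

\subsection{Preferences}

The consumption set $\mathbf X$ is $\Rea^L_+$ or $\Rea^L_{++}$. Throughout, a preference relation is continuous, monotone ($x>y$ implies $x\succ y$) and strictly convex, and it has a best element in each budget set $\{x\in\mathbf X:q\cdot x\le1\}$, $q\gg0$. The bundles to be compared are strictly positive.

A preference relation \emph{has a Lipschitz utility} if, on $\Rea^L_{++}$, it is represented by a locally Lipschitz function. Any concave or continuously differentiable utility function qualifies.

So do the Lipschitzian preferences used by KMP. These require, on each compact cube of positive bundles, constants $M,\epsilon>0$ such that
\[
\operatorname{dist}(x_1,\mathbf R_+(x_3))\le M\operatorname{dist}(x_2,\mathbf R_+(x_3))
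\quad\text{if } x_1\sim x_2,\ \|x_1-x_3\|<\epsilon,
\]
where $\mathbf R_+$ denotes the upper contour set. Define the continuous utility $u$ by $x\sim u(x)\one$. For $z\succ x$ close to $x$, take $(x_1,x_2,x_3)=(u(x)\one,x,u(z)\one)$. Every bundle in $\mathbf R_+(z)$ has a coordinate of at least $u(z)$, so
$u(z)-u(x)\le\operatorname{dist}(u(x)\one,\mathbf R_+(z))\le M\|x-z\|$.

\subsection{Demand}

Let $f(q)$ be demand at prices $q$ and income $1$. We use the following standard facts. The function $f$ is continuous and $q\cdot f(q)=1$. Prices that support a positive bundle are strictly positive, by monotonicity. Hence every $x\gg0$ is demanded, and $f^{-1}(K)$ is compact for compact $K\subset\Rea^L_{++}$. At a fixed level of utility, expenditure $E(p)$ satisfies $\nabla E(p)=f(p/E(p))$.

A \emph{budget pair} is $(q,x)\in\Rea^L_{++}\times\Rea^L_+$ with $q\cdot x=1$. Two budget pairs are \emph{compatible} if
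\[
\max\{q\cdot x',\,q'\cdot x\}\ge1.
\]
This closed condition is implied by the weak axiom of revealed preference. Budget pairs $(q_1,x_1),\ldots,(q_N,x_N)$ form a \emph{chain from $x$ to $y$} if
\begin{equation}\label{eq:chain}
x\gg x_1,\qquad q_i\cdot x_{i+1}<1\quad(1\le i<N),\qquad x_N\gg y.
\end{equation}
We write $x\,P\,y$ if there is such a chain with $x_i=f(q_i)$ for all $i$. The relation $P$ is open, and $x\,P\,y$ implies $x\succ y$. KMP allow weak inequalities at the two ends, so our chains are also chains in their sense.

\subsection{Equilibrium}

An economy consists of $H$ individuals with preferences $\succeq^j$, demands $f^j$ and relations $P^j$. At prices $p$ and incomes $w\in\Rea^H_{++}$, aggregate demand is
\[
D(p,w)=\sum_j f^j(p/w^j).
\]
Prices $p$ are equilibrium prices exactly when the aggregate endowment equals $D(p,w)$, with $w^j$ the value of the endowment of $j$. As in KMP, an observed equilibrium is therefore a triple $(p_k,w_k,D_k)$ with $D_k=D(p_k,w_k)$. We put $q^j_k=p_k/w^j_k$. Incomes lie in a nonempty set $\W\subset\Rea^H_{++}$. We call $\W$ a \emph{box} if $\W=\prod_j[\underline w^j,\overline w^j]$ with $0<\underline w^j<\overline w^j$.

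\subsection{A preliminary result}

All our counterexamples perturb the Cobb--Douglas preference with equal shares. Put
\[
a=\one/L,\qquad d=\one_1-\one_2,\qquad r(p)=\log(p_1/p_2),\qquad m(q)=-a\cdot\log q .
\]

\begin{proposition}\label{prop:family}
Let $\Phi(r,v)$ be continuous on $\Rea^2$, an increasing bijection of $\Rea$ in $v$, and $C^2$ in $r$ with $|\Phi_r|,|\Phi_{rr}|\le1/(4L)$. Then
\[
E(p,v)=\exp\big(a\cdot\log p+\Phi(r(p),v)\big)
\]
is the expenditure function of a preference relation on $\Rea^L_{++}$. Its demand is given by
\begin{equation}\label{eq:shares}
q_lf_l(q)=\tfrac1L+\Phi_r(r(q),v)\,d_l,\qquad\text{where }\Phi(r(q),v)=m(q).
\end{equation}
If $\Phi$ is $C^1$ with $\Phi_v>0$, the preference has a Lipschitz utility.
\end{proposition}

\begin{proof}
The function $E$ is homogeneous of degree one in $p$. Its elasticities $s=a+\Phi_rd$ sum to one and are at least $1/(2L)$. Its Hessian in $p$, evaluated at $(p_lz_l)_l$ and divided by $E$, is
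\[
\Phi_{rr}(z_1-z_2)^2-\sum_ls_l(z_l-s\cdot z)^2\le\Big(\Phi_{rr}-\frac1{4L}\Big)(z_1-z_2)^2\le0 .
\]
So $E$ is concave in $p$. Define $V$ by $E(p,V(p,w))=w$, and let $u(x)$ be the minimum of $V(p,p\cdot x)$ over the open price simplex. There $E(p,v)\le E(\one,v)\prod_lp_l^{1/(2L)}$, so $V(p,p\cdot x)\to\infty$ at the boundary, locally uniformly in $x$. Thus, locally in $x$, the minimum is attained in a fixed compact set. It follows that $u$ is continuous, and locally Lipschitz if $V$ is $C^1$.

If $p$ is a minimizer for $x$, then $p'\cdot x\ge E(p',u(x))$ for all $p'\gg0$, with equality at $p$. Hence $x=\nabla_pE(p,u(x))$. Conversely, given $q$, let $v=V(q,1)$ and $x=\nabla_pE(q,v)$. Concavity and homogeneity give $q\cdot x=1$ and $u(x)=v$. If $q\cdot z\le1$, then $u(z)\le V(q,q\cdot z)\le v$, and equality forces $z=\nabla_pE(q,v)$. So $x$ is the unique best element of the budget, which proves \eqref{eq:shares}.

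Every positive bundle is thus the unique best element of some budget. This implies monotonicity and strict convexity.
\end{proof}

The choice $\Phi=v$ gives Cobb--Douglas. More generally, let $\sigma:\Rea\to\Rea$ be smooth with $|\sigma|\le1/(4L)$ and $|\sigma'|\le1$. The flow $\Phi_r=\sigma(\Phi)$, $\Phi(0,v)=v$, meets all the conditions of the proposition. We call the result the \emph{$\sigma$-preference}. Its expenditure on commodity $l$ is linear in $\sigma$:
\begin{equation}\label{eq:sigma}
p_lf_l(p/w)=w/L+d_l\,w\,\sigma(\log w-a\cdot\log p).
\end{equation}

\section{Individual demand}

We need two facts about one individual: when chains reveal every strict preference, and how far compatibility determines demand.

\subsection{Identification of pairwise choices}

For Lipschitzian preferences the next result is due to \citet{mc77}; see also Theorem 1 of KMP. Like them, we study the set of bundles revealed to be worse than $x$. We show directly that utility is constant along its frontier.

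\begin{theorem}\label{thm:ind}
If $\succeq$ has a Lipschitz utility, then, for $x,y\gg0$, $x\succ y$ if and only if $x\,P\,y$.
\end{theorem}

\begin{proof}
Let $x\succ y$, let $u$ be the utility function, and put $S=\{z\gg0:x\,P\,z\}$. This set is open and closed downward in $\Rea^L_{++}$. It contains every positive $z\ll x$ and no $z\succeq x$. Moreover,
\begin{equation}\label{eq:extend}
f(q)\in S,\quad z\gg0,\quad q\cdot z<1\quad\Longrightarrow\quad z\in S .
\end{equation}
Indeed, one extends a chain from $x$ to $f(q)$ first by $(q,f(q))$, and then by a pair at which $(1+\eta)z$ is demanded, for small $\eta>0$.

For $s\in[0,1]$ put
\[
z(s)=(1-s)x+sy,\qquad \rho(s)=\sup\{\rho:\rho z(s)\in S\},\qquad \gamma(s)=\rho(s)z(s).
\]
Then $0<\rho(s)<\infty$, $\gamma(0)=x$ and $\gamma(s)\notin S$. Since $S$ is closed downward, $|\log\rho(s)-\log\rho(s')|\le\|\log z(s)-\log z(s')\|_\infty$. So $\gamma$ and $u\circ\gamma$ are Lipschitz.

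Fix $s\in(0,1)$ at which both are differentiable. Choose $q_\eta$ with $f(q_\eta)=(1-\eta)\gamma(s)\in S$, and let $q$ be a cluster point as $\eta\downarrow0$. Then $q\cdot\gamma(s)=1$, and $u(z)\le u(\gamma(s))$ for all $z\gg0$ with $q\cdot z\le1$. By \eqref{eq:extend}, $q\cdot\gamma(s')\ge1$ for all $s'$, so $q\cdot\gamma'(s)=0$. As $u$ is locally Lipschitz,
\[
u(\gamma(s+t))=u(\gamma(s)+t\gamma'(s))+o(t)\le u(\gamma(s))+o(t)
\]
for $t$ of either sign. Hence $(u\circ\gamma)'=0$ almost everywhere, and $u(\rho(1)y)=u(x)>u(y)$. Therefore $\rho(1)>1$ and $y\in S$. The converse was noted in Section 1.
\end{proof}

\subsection{Identification of demand}

Part (a) below is a version, for compatible data, of the fact that demand is almost everywhere single-valued \citep{mcn}.

\begin{lemma}\label{lem:ae}
(a) Let $\Gamma$ be a closed subset of $\Rea^L_{++}\times\Rea^L_+$ consisting of pairwise compatible budget pairs. For almost every $q$ there is at most one $x$ with $(q,x)\in\Gamma$.

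(b) If a budget pair $(q,x)$ is compatible with $(q',f(q'))$ for a dense set of $q'$, then $x=f(q)$.
\end{lemma}

\begin{proof}
Let $\alpha>0$, $0<t<1$ and $q'=(1-t)q+t\one_l/\alpha$. Budget pairs $(q,x)$ and $(q',x')$ with $x_l<\alpha<x'_l$ are not compatible, since
\[
q'\cdot x=1-t+tx_l/\alpha<1,\qquad q\cdot x'=\frac{1-tx'_l/\alpha}{1-t}<1 .
\]

(a) Consider the set of $q$ for which $\Gamma$ contains pairs $(q,x),(q,x')$ with $x_l<\alpha<x'_l$. It is $\sigma$-compact, and it meets each half-line from $\one_l/\alpha$ at most once. By integration in polar coordinates it is null. Take the union over $l$ and rational $\alpha>0$.

(b) By continuity, compatibility holds for every $q'$. If $x\ne f(q)$, then $x_l<\alpha<f_l(q)$ for some $l$ and $\alpha$. For $q'$ as above and $t$ small, $f_l(q')>\alpha$, a contradiction.
\end{proof}

\section{Equilibrium}

Individual choices are now unobserved. An \emph{admissible allocation} for a finite or infinite family of observations consists of bundles $x^j_k$ such that $\sum_jx^j_k=D_k$ for each $k$ and, for each $j$, the $(q^j_k,x^j_k)$ are pairwise compatible budget pairs. Let $\CC_n$ be the set of admissible allocations for the first $n$ observations. It contains the true allocation. It also contains the set used by KMP, who impose the strong axiom.

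We write $x\succ^{R^h_n}y$ if there are $k_1,\ldots,k_N\le n$ such that, for every allocation in $\CC_n$, the pairs $(q^h_{k_i},x^h_{k_i})$ form a chain from $x$ to $y$. In that case $x\succ^hy$ in every economy consistent with the data. The relation increases with $n$.

For $w\in\Rea^H_{++}$ and $\tau\in\Rea$, let $w[\tau]\in\mathbb C^H$ have coordinates $(w^j)^{1+\im\tau}$.

\begin{definition}
The set $\W$ \emph{separates} individual $h$ if, for every $\tau\in\Rea$, the unit vector $\one_h$ lies in $\mathbf V_\tau=\operatorname{span}_{\mathbb C}\{w[\tau]:w\in\W\}$.
\end{definition}

\begin{proposition}\label{prop:W}
(a) Two profiles that differ only in the income of $h$ separate $h$. In particular, a box separates every individual.

(b) Fewer than $H$ profiles never separate every individual. Lebesgue almost every $H$-tuple of profiles does.
\end{proposition}

\begin{proof}
(a) The difference $w[\tau]-w'[\tau]$ is a multiple of $\one_h$. It is nonzero, because the $h$th coordinates have different moduli.

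(b) Every individual is separated exactly when $\mathbf V_\tau=\mathbb C^H$ for all $\tau$. This requires $H$ profiles. Given $H$ profiles, let $A$ be the square matrix of log incomes, and let $F_A(s)=\det(e^{sA_{ij}})$. For almost every $A$ we have $F_A(1)\ne0$, so the entire function $F_A$ has countably many zeros. Since $F_{tA}(1+\im\tau)=F_A(t+\im t\tau)$, the matrix $tA$, $t>0$, can fail only if $t$ is the real part of one of these zeros. The failing matrices thus form a $\sigma$-compact set that meets almost every ray in a countable set. It is null.
\end{proof}

Linear independence of the profiles is not enough. For $\W=\{(2,1,1),\allowbreak(1,2,1),\allowbreak(1,1,2)\}$ and $\tau=\pi/\log2$, the coordinates of each $w[\tau]$ sum to zero, and no individual is separated.

The role of separation is as follows. Scaling prices translates all log incomes by the same amount. Errors in individual budget shares therefore solve a system of convolution equations, and they are bounded because shares lie in $[0,1]$. The next lemma uses the spectral argument behind Wiener's Tauberian theorem \citep[Chapter 9]{rudin}.

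\begin{lemma}\label{lem:fourier}
Suppose that $\W$ separates $h$. If bounded continuous functions $\varphi_1,\ldots,\varphi_H$ on $\Rea$ satisfy
\begin{equation}\label{eq:conv}
\sum_jw^j\varphi_j(t+\log w^j)=0\qquad(t\in\Rea,\ w\in\W),
\end{equation}
then $\varphi_h=0$.
\end{lemma}

\begin{proof}
As tempered distributions, the Fourier transforms satisfy $\sum_jw[\tau]_j\,\widehat\varphi_j=0$ for each $w\in\W$. Let $\nu=\max_\tau\dim\mathbf V_\tau$. Choose $w_1,\ldots,w_\nu\in\W$ and a $\nu\times\nu$ minor $\Delta(\tau)$ of the matrix with rows $w_i[\tau]$ that is not identically zero. It is analytic, so its zeros are isolated. Where $\Delta\ne0$ these rows span $\mathbf V_\tau$, and, by Cramer's rule, $\one_h$ is a combination of them with smooth coefficients. Hence $\widehat\varphi_h$ is supported on the zeros of $\Delta$.

Suppose that $\tau_0$ is in its support. Convolve every $\varphi_j$ with a Schwartz function whose transform equals one near $\tau_0$ and is supported in a compact interval containing no other zero of $\Delta$. This preserves boundedness and \eqref{eq:conv}. The transform of the new $\varphi_h$ has support $\{\tau_0\}$, so $\varphi_h$ is a nonzero polynomial times $e^{\im\tau_0t}$. By boundedness, the polynomial is constant.

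Along some sequence $T\to\infty$, all the limits
\[
c_j=\lim\frac1{2T}\int_{-T}^Te^{-\im\tau_0t}\varphi_j(t)\,dt
\]
exist, and $c_h\ne0$. Averaging \eqref{eq:conv} in the same way gives $\sum_jw[\tau_0]_jc_j=0$ for all $w\in\W$. This contradicts $\one_h\in\mathbf V_{\tau_0}$.
\end{proof}

\subsection{Identification of individual choice}

In this subsection, $(p_k,w_k)$ is any sequence in $\Rea^L_{++}\times\W$ that is dense in this set. The first step strengthens Lemma 1 of KMP. Infinite data need not have a continuous rationalization \citep{reny,dpp}, so we work with compatibility alone.

\begin{lemma}\label{lem:shrink}
If $\W$ separates $h$, then, in every economy and for every $k$,
\begin{equation}\label{eq:shrink}
\sup_{x\in\CC_n}\|x^h_k-f^h(q^h_k)\|\to0\qquad\text{as }n\to\infty .
\end{equation}
\end{lemma}

\begin{proof}
Budget sets are compact in $\Rea^L_+$ and admissibility is a closed condition. By a diagonal argument, it suffices to prove that $x^h_k=f^h(q^h_k)$ for every admissible allocation of the whole sequence.

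Fix one, and let $\Gamma^j$ be the closure of $\{(q^j_k,x^j_k):k\ge1\}$ in $\Rea^L_{++}\times\Rea^L_+$. Its elements are pairwise compatible. By density and compactness, it contains a pair at every $q$. By Lemma \ref{lem:ae}(a), for almost every $q$ it contains exactly one, $(q,\xi^j(q))$. The function $\xi^j$ is continuous on its domain, hence measurable. Put $g^j=\xi^j-f^j$.

Given $w\in\W$ and $p\gg0$, take observations that converge to $(p,w)$. Along a subsequence the allocated bundles converge, and their limits sum to $D(p,w)$. So, for each $w\in\W$,
\[
\sum_jg^j(p/w^j)=0\quad\text{for almost every }p .
\]
Fix a commodity $l$ and a continuous, compactly supported $\chi$ on $\Rea^L$. Define
\[
\varphi_j(t)=\int\chi(z)\,e^{z_l-t}\,g^j_l(e^{z-t\one})\,dz .
\]
Since $|q_lg^j_l(q)|\le1$, these functions are bounded and continuous. They satisfy \eqref{eq:conv}. By Lemma \ref{lem:fourier}, $\varphi_h(0)=0$. As $\chi$ and $l$ are arbitrary, $\xi^h=f^h$ almost everywhere. Thus $(q^h_k,x^h_k)$ is compatible with $(q,f^h(q))$ for almost every $q$, and Lemma \ref{lem:ae}(b) applies.
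\end{proof}

\begin{theorem}\label{thm:main}
Let $\W\subset\Rea^H_{++}$ be any nonempty set, and fix an individual $h$.

(a) Suppose that $\W$ separates $h$. In every economy and for all $x,y\gg0$,
\[
x\succ^{R^h_n}y\ \text{ for some }n\quad\Longleftrightarrow\quad x\,P^h\,y .
\]
If $\succeq^h$ has a Lipschitz utility, both are equivalent to $x\succ^hy$.

(b) Suppose that $\W$ does not separate $h$. There are two economies, in which all preferences have Lipschitz utilities, that have the same aggregate demand on $\Rea^L_{++}\times\W$, and bundles $x,y\gg0$ such that $x\succ^hy$ in one and $y\succ^hx$ in the other.
\end{theorem}

\begin{proof}
(a) The true allocation is in $\CC_n$, which gives the implication from left to right. Let $x\,P^h\,y$. The inequalities \eqref{eq:chain} are strict, $f^h$ is continuous, and the $q^h_k$ are dense. So there is a chain from $x$ to $y$ made of finitely many pairs $(q^h_k,f^h(q^h_k))$. By Lemma \ref{lem:shrink}, for large $n$ the same observations give a chain for every allocation in $\CC_n$. The last assertion is Theorem \ref{thm:ind}.

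(b) For some $\tau$ there is $c\in\mathbb C^H$ with $c_h=1$ and $\sum_jc_jw[\tau]_j=0$ for all $w\in\W$. In the first economy everyone is Cobb--Douglas. In the second, $j$ has the $\sigma_j$-preference, where $\sigma_j(m)=\beta\operatorname{Re}(c_je^{\im\tau m})$ and $\beta>0$ is small. By \eqref{eq:sigma}, aggregate expenditures on commodity $l$ differ by
\[
d_l\,\beta\operatorname{Re}\Big(e^{-\im\tau\,a\cdot\log p}\sum_jc_jw[\tau]_j\Big)=0 .
\]
From the budget $q=\one$, individual $h$ chooses $x=a$ in the first economy and $y=a+\beta d$ in the second.
\end{proof}

Theorem 3 of KMP follows from part (a) and Proposition \ref{prop:W}(a), without their Assumption 1. In fact that assumption always holds for Lipschitzian profiles: two profiles with the same aggregate demand generate the same sets $\CC_n$, and hence have the same strict preferences.

\subsection{The rate of identification}

From now on $\W$ is a box. The distance between two positive vectors of prices or incomes is the maximum norm of the difference of their logarithms. Observations are \emph{$\delta$-dense} in a set if each point of the set is within $\delta$ of some $(p_k,w_k)$.

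The difficulty is that admissible allocations obey no Lipschitz bound, even if true demands do. The next lemma supplies the missing regularity. Bundles assigned to different individuals in \emph{different} observations must still add up approximately. The proof changes one price and compensates every individual at once.

\begin{lemma}\label{lem:sandwich}
Let $\delta$ be below a suitable absolute constant. Consider an admissible allocation for observations that are $\delta$-dense in the ball of radius $2\sqrt\delta$ about $(p,w)$. For each $j$, let $(q^j,z^j)$ be a budget pair compatible with every $(q^j_k,x^j_k)$, with $q^j$ within $2\delta$ of $p/w^j$. Then, for each $l$, there are observations $k_+,k_-$ within $3\sqrt\delta$ of $(p,w)$ such that
\[
p_lD_{k_+,l}-10\sqrt\delta\sum_jw^j\ \le\ p_l\sum_jz^j_l\ \le\ p_lD_{k_-,l}+10\sqrt\delta\sum_jw^j .
\]
\end{lemma}

\begin{proof}
Choose units of the commodities so that $p=\one$. Put $b^j=z^j/w^j$, so that $\one\cdot b^j\le e^{2\delta}$. Let $t=\pm\sqrt\delta$ and $\rho^j=1+tb^j_l+5\delta$. The point $(\one+t\one_l,(\rho^jw^j)_j)$ lies in the ball. Let $k$ be an observation within $\delta$ of it. Then
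\[
q^j_k\cdot z^j\le\frac{e^{2\delta}(e^{2\delta}+tb^j_l)}{\rho^j}
=\frac{1+tb^j_l+4\delta+O(\delta^{3/2})}{\rho^j}<1 .
\]
Compatibility gives $q^j\cdot x^j_k\ge1$, so $\one\cdot x^j_k\ge e^{-2\delta}w^j$. The budget identity at $k$ gives $\one\cdot x^j_k+tx^j_{k,l}\le e^{2\delta}\rho^jw^j$. Therefore
\[
tx^j_{k,l}\le(e^{2\delta}\rho^j-e^{-2\delta})w^j\le tz^j_l+10\,\delta w^j .
\]
Sum over $j$ and divide by $\sqrt\delta$. The two signs of $t$ give the two inequalities.
\end{proof}

Let $\Omega(R,T)=\{tp:\ p\in[1/R,R]^L,\ 1\le t\le T\}$. We say that $h$ prefers $x$ to $y$ \emph{with margin $\epsilon$} if $(1-\epsilon)x\succeq^h(1+\epsilon)y$.

\begin{theorem}\label{thm:rate}
Suppose that all budget shares $q_lf^j_l(q)$ are Lipschitz functions of $\log q$. For every compact $K\subset\Rea^L_{++}$ there are $R,C,\delta_0>0$ with the following property. If $\delta\le\delta_0$ and the first $n$ observations are $\delta$-dense in $\Omega(R,\delta^{-1/2})\times\W$, then $x\succ^{R^h_n}y$ for all $x,y\in K$ such that $h$ prefers $x$ to $y$ with margin $C\sqrt\delta$.
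\end{theorem}

The hypothesis holds, for example, for CES preferences, and the observer need not know the Lipschitz constant. The first step of the proof is a finite form of the argument of \citet{balasko}: the real income of $h$ is lowered toward zero, here by raising prices while nominal incomes stay in $\W$. The second step adapts the polygonal construction of \citet{houthakker}.

\begin{proof}
\emph{Step 1.} Let $Q\subset\Rea^L_{++}$ be compact. We show that, for $R$ large and $\delta$ small,
\begin{equation}\label{eq:demandrate}
x^h_k=f^h(q^h_k)+O(\sqrt\delta),
\end{equation}
uniformly over allocations in $\CC_n$ and over $k\le n$ with $q^h_k\in Q$.

Fix $w$ in the interior of $\W$. Fix $\lambda\in(0,1)$ such that $w'$, obtained from $w$ by replacing $w^h$ with $\lambda w^h$, is also interior. Write $q=q^h_k$, let $I$ be the least integer with $\lambda^I\le\sqrt\delta$, and put $\pi_i=\lambda^{-i}w^hq$ for $0\le i\le I$. For $R$ large, independently of $\delta$, all prices within distance one of the $\pi_i$ lie in $\Omega(R,\delta^{-1/2})$.

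For each $i$, choose an observation within $\delta$ of $(\pi_i,w)$, and let $z^j_i$ be the bundle allocated there to $j$. The one exception is $z^h_0$, which we take to be $x^h_k$. For $i<I$, apply Lemma \ref{lem:sandwich} twice: at $(\pi_i,w)$ to the bundles $z^j_i$, and at $(\pi_i,w')$ to the same bundles with $z^h_{i+1}$ in place of $z^h_i$.

Aggregate expenditure $p_lD_l$ is bounded and Lipschitz in logarithms on $\Rea^L_{++}\times\W$. So, in both cases, the sum of the bundles differs from aggregate demand by $O(\lambda^i\sqrt\delta)$. On subtraction, every individual other than $h$ cancels. With $g_i=z^h_i-f^h(\lambda^{-i}q)$, we obtain
\[
\|g_i-g_{i+1}\|=O(\lambda^i\sqrt\delta).
\]
The budget constraints give $\|g_I\|=O(\lambda^I)=O(\sqrt\delta)$. Summing over $i$ proves \eqref{eq:demandrate}. Note also that every point of $Q$ is within $2\delta$ of some $q^h_k$.

\emph{Step 2.} Write $f=f^h$ and $\epsilon=C\sqrt\delta$. We shall choose a constant $A$, then $C$, and then $\delta_0$, small enough in particular that $\epsilon\le1/2$. Constants implied by $O(\cdot)$ do not depend on $A$, $C$, $x$ or $y$.

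Let $Q_0\subset\Rea^L_{++}$ be a compact convex set containing all prices at which a bundle $\theta z$, with $z\in K$ and $1/2\le\theta\le3/2$, is demanded. Choose $p(0),p(1)\in Q_0$ with
\[
f(p(0))=(1-\epsilon)x,\qquad f(p(1))=(1+\epsilon)y .
\]
Put $\dot p=p(1)-p(0)$ and $p(s)=p(0)+s\dot p$. Let $E(s)$ be the expenditure needed at $p(s)$ to reach the utility of $(1-\epsilon)x$. Then
\[
E(0)=1,\qquad E(1)\ge1,\qquad E'(s)=\dot p\cdot f(p(s)/E(s)).
\]
By monotonicity, $b\le E(s)\le1/b$ for some $b>0$ that depends only on $K$ and $Q_0$. Apply Step 1 to the set $Q$ of points within distance one of $\{p/\mu:p\in Q_0,\ b/2\le\mu\le1/b\}$.

The function $f$ is locally Lipschitz. Let $M\ge1$ be a Lipschitz constant for $\mu\mapsto\dot p\cdot f(p/\mu)$ on $[b/2,1/b]$, valid for all $p\in Q_0$ and $\dot p\in Q_0-Q_0$. Set
\[
\mu(s)=E(s)-A\sqrt\delta\,(e^{Ms}-1),\qquad q(s)=p(s)/\mu(s),
\]
and require $A\sqrt{\delta_0}Me^M\le b/2$. Then $\mu(s)\in[b/2,1/b]$, $q'(s)=O(1)$, and
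\[
\mu'(s)\le\dot p\cdot f(q(s))+MA\sqrt\delta(e^{Ms}-1)-MA\sqrt\delta e^{Ms}
\le\dot p\cdot f(q(s))-A\sqrt\delta .
\]
It follows that $q'\cdot f(q)=(\dot p\cdot f(q)-\mu')/\mu\ge bA\sqrt\delta$.

Let $N=\lceil\delta^{-1/2}\rceil$ and $q_i=q(i/N)$ for $0\le i\le N$. Choose $q_{N+1}\in Q_0$ with $f(q_{N+1})=(1+\epsilon/2)y$. For each $i$, fix an observation whose normalized price $\hat q_i$ for $h$ is within $2\delta$ of $q_i$. By \eqref{eq:demandrate}, any allocation in $\CC_n$ assigns to $h$ there a bundle $\hat x_i=f(q_i)+O(\sqrt\delta)$. For $i<N$, we have $q_{i+1}-q_i=O(\sqrt\delta)$, and so
\begin{align*}
1-\hat q_i\cdot\hat x_{i+1}&=(\hat q_{i+1}-\hat q_i)\cdot\hat x_{i+1}\\
&=\int_{i/N}^{(i+1)/N}q'(s)\cdot f(q(s))\,ds+O(\delta)\ \ge\ \frac{bA\delta}2-O(\delta).
\end{align*}
Fix $A$ so that this is positive. Finally,
\[
\hat x_0=(1-\epsilon)x+O(\sqrt\delta),\qquad \hat x_{N+1}=(1+\epsilon/2)y+O(\sqrt\delta),
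\]
and, since $\mu(1)\ge1-A\sqrt\delta e^M$,
\[
\hat q_N\cdot\hat x_{N+1}=\frac{1+\epsilon/2}{(1+\epsilon)\mu(1)}+O(\sqrt\delta)
\le1-\frac\epsilon3+O\big((A+1)\sqrt\delta\big).
\]
For $C$ large, $x\gg\hat x_0$, $\hat q_N\cdot\hat x_{N+1}<1$ and $\hat x_{N+1}\gg y$. The chosen observations give a chain for every allocation in $\CC_n$.
\end{proof}

Neither the order of the margin nor that of the range of prices can be improved, by chains or by any other method of exact inference.

\begin{proposition}\label{prop:sharp}
Let everyone be Cobb--Douglas. There are $c>0$ and a compact $K\subset\Rea^L_{++}$ such that the following hold for small $\delta$ and large $T$.

(a) For every compact subset of $\Rea^L_{++}\times\W$, there are finitely many observations, $\delta$-dense in it, and a preference $\succeq'$ that makes the same choice as $h$ in each of them. Yet $y\succeq'x$ for some $x,y\in K$ such that $h$ prefers $x$ to $y$ with margin $c\sqrt\delta$.

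(b) If $H\ge2$, another economy has the same aggregate demand at all $p\le T\one$ and $w\in\W$. Yet the preference $\succeq'$ of $h$ in that economy has $y\succeq'x$ for some $x,y\in K$ such that $h$ truly prefers $x$ to $y$ with margin $c/T$.
\end{proposition}

\begin{proof}
Suppose that $\succeq'$ comes from Proposition \ref{prop:family}, with $\Phi(0,0)=0$ and $\eta=\Phi(1,0)\in(0,1]$. Let $y$ be its demand at $q=\one$. Let $x^\circ$ be the Cobb--Douglas demand at prices $p^\circ=(e,1,\ldots,1)$ and income $e^{1/L}$, and let $x=e^\eta x^\circ$. These bundles lie in a fixed compact set. Under $\succeq'$, the bundle $y$ has utility $0$ and $p^\circ\cdot x=E(p^\circ,0)$, so $y\succeq'x$. Under Cobb--Douglas, $x^\circ$ has utility $0$ and $y$ has utility at most $0$. Since $(1-\eta/3)e^\eta\ge1+\eta/3$, homotheticity shows that $x$ is truly preferred to $y$ with margin $\eta/3$. It remains to choose $\Phi$.

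(a) Start with $\delta/2$-dense observations. Multiply each price vector by a scalar between $e^{-\delta/2}$ and $e^{\delta/2}$ so that $m(q^h_k)\in\delta\mathbb Z$. The resulting observations are $\delta$-dense. Take
\[
\Phi(r,v)=\frac{\delta}{2\pi}(\theta-\sin\theta),\qquad\theta=\frac{r+v}{L\sqrt\delta}.
\]
Then $|\Phi_r|\le\sqrt\delta/(\pi L)$ and $|\Phi_{rr}|\le1/(2\pi L^2)$, so Proposition \ref{prop:family} applies. Whenever $\Phi\in\delta\mathbb Z$, we have $\theta\in2\pi\mathbb Z$ and $\Phi_r=0$. By \eqref{eq:shares}, every observed choice is the Cobb--Douglas one. Finally, $\eta=\sqrt\delta/(2\pi L)+O(\delta)$.

(b) Let $m_0=\log(\min_j\underline w^j/T)\le0$. Fix a smooth function $\chi$, bounded and with bounded derivative, such that $\chi(t)=e^{-t}$ for $t\ge0$. Put $\sigma(m)=\beta\chi(m-m_0)$, with $\beta>0$ small and independent of $T$. Give $h$ the $\sigma$-preference and one other individual the $(-\sigma)$-preference. For $p\le T\one$ and $w\in\W$,
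\[
w^j\sigma(\log w^j-a\cdot\log p)=\beta e^{m_0+a\cdot\log p}
\]
does not depend on $j$. By \eqref{eq:sigma}, aggregate demand is unchanged. Solving $\Phi_r=\sigma(\Phi)$ gives $\eta=\log(1+\beta e^{m_0})$, which is of order $1/T$.
\end{proof}

\subsection{Identification from local data}

Proposition \ref{prop:sharp}(b) shows where conditions on preferences are really needed: when prices are bounded, so that real incomes stay away from zero. Our last result covers this case. It rests on the Slutsky argument of \citet{cekp}. What is added is that the data are finite, and that no smoothness is required of the other individuals or of the competing allocations.

Let $\Omega\subset\Rea^L_{++}$ be open and nonempty, and let $(p_k,w_k)$ be a dense sequence in $\Omega\times\W$. Put $J=(\underline w^h,\overline w^h)$ and $Q^h=\{p/\mu:p\in\Omega,\ \mu\in J\}$. In this subsection $\CC_n$ is restricted, as in KMP, to allocations that satisfy the strong axiom for each individual.

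\begin{theorem}\label{thm:local}
Suppose that $f^h$ is $C^1$ on $Q^h$ and that, for a dense set of $p\in\Omega$, the Engel curve $\{f^h(p/\mu):\mu\in J\}$ lies in no two-dimensional affine subspace. Then \eqref{eq:shrink} holds for every $k$ with $w^h_k\in J$. Moreover, $x\succ^{R^h_n}y$ for some $n$ if and only if there is a chain from $x$ to $y$ made of pairs $(q,f^h(q))$ with $q\in Q^h$.
\end{theorem}

\begin{proof}
The second assertion follows from the first as in Theorem \ref{thm:main}(a). For the first, take allocations $x^{(n)}\in\CC_n$ that converge along a subsequence, observation by observation, to an admissible allocation $\bar x$. We must show that $\bar x^h_k=f^h(q^h_k)$ when $w^h_k\in J$.

Let $p\in\Omega$ and let $w$ be interior to $\W$. For each $j$, there is a budget pair $(p/w^j,z^j)$ compatible with all the $(q^j_k,\bar x^j_k)$: take a cluster point along observations that converge to $(p,w)$. Letting $\delta\to0$ in Lemma \ref{lem:sandwich} shows that \emph{any} such choices satisfy $\sum_jz^j=D(p,w)$. So each $z^j$ is unique. Call it $\xi^j(p,w^j)$. This function is locally bounded and has a closed graph, so it is continuous. Also $\bar x^h_k=\xi^h(p_k,w^h_k)$ when $w^h_k\in J$.

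Write $F(p,\mu)=f^h(p/\mu)$. Varying $w^h$ alone in $\sum_j\xi^j=D$ shows that
\[
\xi^h(p,\mu)=F(p,\mu)+g(p)\qquad(p\in\Omega,\ \mu\in J)
\]
for a continuous function $g$. We prove that $g=0$.

Fix $p^\circ\in\Omega$ and $\mu\in J$. By the theorem of \citet{afriat}, the bundles of $h$ in $x^{(n)}$ maximize, on their budgets, a continuous, concave and increasing utility function on $\Rea^L_+$. Let $E_n$ be its expenditure function at the utility attained at $(p^\circ,\mu)$. It is concave and lies between $\mu\min_lp_l/p^\circ_l$ and $\mu\max_lp_l/p^\circ_l$. A further subsequence therefore converges locally uniformly to a concave function $E_\mu$ with $E_\mu(p^\circ)=\mu$.

A cost-minimizing bundle $z_n$ at $p$ is a supergradient of $E_n$ at $p$, and $(p/E_n(p),z_n)$ is compatible with the pairs of $h$ in $x^{(n)}$. Both properties pass to cluster points. So, for $p$ near $p^\circ$, $\xi^h(p,E_\mu(p))$ is a supergradient of $E_\mu$. A concave function with a continuous selection of supergradients is $C^1$. Hence
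\[
\nabla E_\mu(p)=F(p,E_\mu(p))+g(p).
\]

For $\mu,\mu'\in J$, the term $g$ cancels from $\nabla(E_\mu-E_{\mu'})$, so $E_\mu-E_{\mu'}$ is $C^2$ near $p^\circ$. Its Hessian at $p^\circ$ is
\[
S(\mu)-S(\mu')+\big(F_\mu(p^\circ,\mu)-F_\mu(p^\circ,\mu')\big)\,g(p^\circ)^{\top},
\]
where $F_\mu$ is the derivative in income and $S=F_p+F_\mu F^\top$ is the true Slutsky matrix at $p^\circ$. The Hessian and the Slutsky matrices are symmetric, so the last term is symmetric too. If $g(p^\circ)\ne0$, all differences of income effects at $p^\circ$ are therefore parallel to $g(p^\circ)$, and the Engel curve lies in a two-dimensional affine subspace. Thus $g$ vanishes on a dense set, and so everywhere.
\end{proof}

The condition on Engel curves cannot be dropped. In the two economies of Proposition \ref{prop:sharp}(b) they are planar, and the demands of $h$ differ at every observed budget.

Two questions remain open here. The condition in Theorem \ref{thm:local} is sufficient, but we have not characterized the economies that are identified from bounded prices. And the rate in Theorem \ref{thm:rate} is proved for a box of incomes; we do not know whether it persists for a finite separating set.

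\end{document}
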